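# Achieving the Transmit Diversity Bound with Minimum Delay, and the Optimal DMT of AF Protocols

Claude

*Autonomous unpublished manuscript*

***Abstract*—We study the Diversity-Multiplexing Gain Tradeoff (DMT) of a Rayleigh fading network with $n-1$ half-duplex relays when each message must be delivered within $m$ channel uses. The relays may interfere with one another.**

**We give an explicit static protocol that attains the transmit diversity bound $n(1-r)$, for every $n$ and every multiplexing gain $r$, with delay $n$. No smaller delay suffices. The relays use no channel knowledge, and the code is sphere decodable.**

**We also determine the optimal DMT of static amplify-and-forward (AF) protocols for every $n$ and every delay $m\ge n+1$. With three or more relays, or with two relays and $m$ odd, it equals the upper bound of Yang and Belfiore. Neither relay isolation nor relay ordering is needed. In the remaining cases the optimum is smaller, and we compute it.**

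## I. Introduction

A source $S$ communicates with a destination $D$, helped by relays $R_2,\dots,R_n$. Elia, Vinodh, Anand and Kumar [1] computed the DMT of several static protocols for this network and constructed short codes for them. For $0<r<1$, all their tradeoffs lie strictly below that of an $n$-antenna transmitter. We ask how much delay is needed to close this gap, and how much of it can be closed by linear relays.

### A. Assumptions

- Each node has one antenna, and $n\ge2$. The fading is constant during the transmission of a message.
- The gains $g_1$ (from $S$ to $D$), $g_j$ (from $S$ to $R_j$) and $h_j$ (from $R_j$ to $D$) are i.i.d. $\mathbb{CN}(0,1)$.
- The gains $\gamma_{ij}$ (from $R_i$ to $R_j$) are independent of these. Their joint law is arbitrary, except that $\Pr(\max|\gamma_{ij}|>\log\rho)$ decays faster than every power of the SNR $\rho$. Rayleigh, reciprocal and absent links are all covered.
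- The relays are causal and half-duplex. Protocols are *static*: the listening schedule does not depend on the fading.
- The destination knows all gains and the source knows none.

### B. Channel Model

In channel use $t$ the source sends $x_t$ and $R_j$ sends $s_{j,t}$. The destination and a listening relay $R_j$ receive

$$y_t=g_1x_t+\sum_jh_js_{j,t}+w_t,\qquad u_{j,t}=g_jx_t+\sum_{i\ne j}\gamma_{ij}s_{i,t}+v_{j,t},$$

where the noise samples are i.i.d. $\mathbb{CN}(0,1)$.

Let $\mathcal G$ be the event that all gains have modulus at most $\log\rho$. Its complement is *negligible*, meaning that its probability decays faster than every power of $\rho$. For each fading realization in $\mathcal G$ we require $\mathbb E|x_t|^2\le\rho$ and $\mathbb E|s_{j,t}|^2\le\rho$, averaging over message and noise.

### C. Diversity-Multiplexing Gain Tradeoff

The *delay* $m$ is the total number of channel uses spent on a message, and is fixed as $\rho\to\infty$. Following [2], a family of codes $\mathcal C$ has multiplexing gain $r$ and diversity gain $d(r)$ if $|\mathcal C|\doteq\rho^{mr}$ and $P_e\doteq\rho^{-d(r)}$. We take $0<r<1$ throughout. Here $d(r)$ is the error exponent of a code of length $m$, which can be smaller than the outage exponent of a frame of length $m$.

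The transmit diversity bound [3] is

$$d(r)\le n(1-r).\tag{1}$$

### D. Prior Work

The orthogonal AF (OAF) protocol of [1] achieves $\max\{n-(2n-1)r,\,1-r\}$ with delay $2n-1$. This matches the non-orthogonal AF (NAF) protocol analyzed in [4]. The variable non-orthogonal selection decode-and-forward (NSDF) protocol of [1] has a DMT that begins as $n-(n-1)(\kappa_n+1)r$, where $\kappa_n>1$. Its codes have delay $(p+q)(p+nq)$ for phases of lengths $p$ and $q$. Dynamic decode-and-forward [4] meets (1) only for part of the range of $r$.

Pawar, Avestimehr and Tse [5] showed that quantize-map-and-forward relaying [6] attains (1), for one relay and for several non-interfering relays. Their proof goes through a capacity approximation, with random codes of unbounded length. A lattice version of this form of relaying appears in [7]. We know of no earlier protocol that attains (1) for all $r$ with bounded delay.

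Yang and Belfiore [8] proved that AF protocols with $m$ slots satisfy

$$d(r)\le d^{\rm YB}(r):=(1-r)+(n-1)\Big(1-\frac{mr}{m-1}\Big)^+.\tag{2}$$

Their sequential scheme attains (2) as an outage exponent when the relays are isolated, and also for two relays and three slots. The general case was left open. Later AF schemes approach the cut-set bound with long frames when there is no direct link [9], [10], or when the relays are isolated [10]. Ning, Ling and Leung [11] extend the sequential scheme to other cooperative channels. The analysis in their preprint treats consecutively used relays as isolated.

### E. Results

*1) Quantize, Fold and Forward (QFF):* Each relay rounds one received symbol, multiplies it by $\sqrt2$, and forwards the scaled fractional part. With an explicit number-field code at the source, this attains (1) with delay $n$ (Theorem 3). Delay $n$ is necessary unless the relays know gains of links into the destination (Theorem 2). For every $n$, the protocol has a strictly higher DMT and a shorter delay than the OAF and NSDF schemes of [1].

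*2) Amplify and Forward:* Theorem 5 gives the optimal DMT over all static AF protocols and codes of delay $m\ge n+1$. Theorem 9 shows that this threshold is sharp for attaining (2). For example, at the OAF delay $2n-1$ and with $n\ge3$, the optimum is $\max\{n-(n+\frac12)r,\,1-r\}$.

### F. Organization of the Paper

Section II treats the QFF protocol and Section III treats AF protocols. Three lemmas are proved in the appendices.

*Notation:* The letters $c,C$ denote positive constants that do not depend on $\rho$, the fading or the codewords. We write $A\lesssim B$ if $A\le C(\log\rho)^CB$ for large $\rho$. We put $\psi(z)=1/(1+|z|^2)$, and $[z]$ is a Gaussian integer nearest to $z$.

## II. Quantize, Fold and Forward Protocol

### A. Upper Bound on the DMT for a Given Delay

Let $f=(g_1,h_2,\dots,h_n)^T$, and let $\omega$ collect the other gains and the relay noise. Suppose that the transmissions do not depend on $f$. They then form an $n\times m$ matrix $X$ determined by the message and $\omega$, and $y^T=f^TX+w^T$.

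*Lemma 1:* In this setting, arrange at least half of the messages in disjoint pairs. Choose a pair uniformly, and let $Z$ be the difference of its two matrices $X$ for the same $\omega$. Then

$$P_e\ge c\,\mathbb E\big[\det(I+Z^\dagger Z)^{-1}\big].$$

Moreover, for large $\rho$, with probability at least $1/4$ all gains in $\omega$ have modulus at most $\log\rho$ and $\|Z\|_F^2\le C\rho$.

*Proof:* Reveal $\omega$ and the pair containing the message to the destination. If $\|f^TZ\|\le1$, the resulting binary test errs with probability at least a constant.

Let $\sigma_1^2,\dots,\sigma_m^2$ be the eigenvalues of $Z^\dagger Z$. Given $Z$, the variable $\|f^TZ\|^2$ is distributed as $\sum\sigma_i^2|\zeta_i|^2$ with $\zeta_i$ i.i.d. $\mathbb{CN}(0,1)$. It is therefore at most $1$ with probability at least

$$\prod_i\Pr(\sigma_i^2|\zeta_i|^2\le1/m)\ge c\prod_i(1+\sigma_i^2)^{-1}.$$

The last assertion follows from the energy constraint and Markov's inequality. ■

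*Theorem 2:* Every protocol satisfies (1). A protocol of delay $m$ whose transmissions do not depend on $f$ also satisfies $d(r)\le m$. Such a protocol can therefore attain (1) for all $r$ only if $m\ge n$.

*Proof:* We recall the standard proof of (1). Let $r'<r$. With probability $\doteq\rho^{-n(1-r')}$, the event $\mathcal G$ holds and all entries of $f$ have squared modulus at most $\rho^{r'-1}$. The mutual information is then at most $m\log(1+n^2\rho^{r'})$, so Fano's inequality bounds the conditional error probability away from zero. Let $r'\uparrow r$.

For the second claim, Lemma 1 with any maximal pairing gives $P_e\ge c\rho^{-m}$. ■

### B. The Protocol and the Code

The protocol lasts $n$ channel uses.

*Source.* We use a number-field code of the type used for the OAF protocol in [1]. Let $\xi_t=3^{1/n}e^{2\pi\imath(t-1)/n}$. For even $M$, the message is a vector $a=(a_0,\dots,a_{n-1})$ of $M^2$-QAM symbols. These have odd real and imaginary parts of modulus less than $M$. The source sends

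$$x_t=\theta\sum_{i=0}^{n-1}a_i\xi_t^{\,i},\qquad 1\le t\le n,\qquad \theta=\frac{\sqrt\rho}{5nM}.\tag{3}$$

Thus $|x_t|^2\le\rho$.

Let $\Lambda_S$ be the lattice obtained from (3) as $a$ ranges over $\mathbb Z[\imath]^n$. The polynomial $X^n-3$ is irreducible over $\mathbb Q(\imath)$ by Eisenstein's criterion. For $a\neq0$, the product $\prod_t(x_t/\theta)$ is therefore the norm of a nonzero algebraic integer, and so is a nonzero Gaussian integer. Hence

$$\prod_t|x_t|\ge\theta^n\qquad(0\ne x\in\Lambda_S).\tag{4}$$

*Relays.* Relay $R_j$ listens only in channel use $j-1$ and transmits only in channel use $j$. Write $u_j$ and $s_j$ for the symbols it receives and sends. Put $\gamma_j=\gamma_{j-1,j}$ for $j\ge3$, and $s_1=q_1=h_1=\gamma_2=0$. The relay receives $u_j=g_jx_{j-1}+\gamma_js_{j-1}+v_j$ and computes

$$q_j=[u_j],\qquad k_j=[\sqrt2\,q_j],\qquad s_j=\sqrt\rho\,(\sqrt2\,q_j-k_j).\tag{5}$$

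We have $|s_j|^2\le\rho/2$ for every fading realization. The destination receives $y_t=g_1x_t+h_ts_t+w_t$.

The pair $(s_j,q_j)$ lies in the lattice

$$\Lambda_R=\{(\sqrt\rho(\sqrt2q-k),\,q):q,k\in\mathbb Z[\imath]\},$$

which satisfies

$$|s|\max(1,|q|)\ge\sqrt\rho/4\qquad(0\ne(s,q)\in\Lambda_R).\tag{6}$$

This is clear if $|\sqrt2q-k|\ge1$. Otherwise $q\ne0$, and since $\sqrt2\notin\mathbb Q(\imath)$,

$$1\le|2q^2-k^2|\le|\sqrt2q-k|\,(2\sqrt2|q|+1)\le4|q|\,|\sqrt2q-k|.$$

### C. The Decoder

The destination treats $z=(a,q_2,\dots,q_n,k_2,\dots,k_n)\in\mathbb Z[\imath]^{3n-2}$ as unknown. By (3) and the last formula in (5), $x_t$ and $s_j$ are linear functions of $z$. Let $Fz$ be the vector with the $4n-2$ entries

$$g_1x_t+h_ts_t,\qquad g_jx_{j-1}+\gamma_js_{j-1}-q_j,\qquad x_t/\sqrt\rho,\qquad s_j/\sqrt\rho,$$

where $1\le t\le n$ and $2\le j\le n$. The matrix $F$ has full column rank: $Fz=0$ forces $x=0$ and $s=0$, hence $a=0$, $q=0$ and $k=0$.

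Let $\tilde y=(y_1,\dots,y_n,0,\dots,0)^T$ and fix $\kappa\ge1$. The decoder finds any Gaussian integer vector $\hat z$ with

$$\|\tilde y-F\hat z\|\le\kappa\min_z\|\tilde y-Fz\|,$$

and outputs its component $\hat a$. A sphere decoder gives $\kappa=1$. LLL reduction followed by the nearest-plane algorithm gives $\kappa=2^{3n-2}$ [12].

### D. DMT of the QFF Protocol

*Theorem 3:* For every $n\ge2$, every fixed $\kappa$ and all inter-relay gains, the QFF protocol satisfies

$$P_e\lesssim(M^2/\rho)^n,$$

uniformly in $M$. With $M^2\doteq\rho^r$, it achieves $d(r)=n(1-r)$ with delay $n$.

We need the following sums, which are estimated in Appendix I.

*Lemma 4:* Let $1\le L\lesssim1$ and $A\ge1$.

(a) The sum of $\prod_t\psi(x_t)$ over nonzero $x\in\Lambda_S$ with all $|x_t|\le L\sqrt\rho$ is $\lesssim\theta^{-2n}$.

(b) Uniformly in $q_0\in\mathbb C$, the sum of $\psi(s)$ over $(s,q)\in\Lambda_R$ with $|s|\le L\sqrt\rho$ and $|q-q_0|\le A$ is $\lesssim1+A^2/\rho$.

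(c) If $q_0=0$ and the origin is omitted, the sum in (b) is $\lesssim A^2/\rho$.

*Proof of Theorem 3:* Condition on the inter-relay gains. Outside a negligible event, all noise samples and all $g_j$ have modulus at most $\log\rho$. We work outside that event.

*1) Reduction to a short lattice vector:* Let $z_0$ be the true value of $z$. Each entry of $\tilde y-Fz_0$ has modulus at most $1+\log\rho$, so $\|\tilde y-Fz_0\|\le4\sqrt n\log\rho$. Put $L=4(1+\kappa)\sqrt n\log\rho$.

If the decoder errs, then $z=\hat z-z_0$ has $a\ne0$ and $\|Fz\|\le L$. From now on $x_t,s_j,q_j$ refer to this difference vector. They satisfy $x\neq0$, $|x_t|\le L\sqrt\rho$, $|s_j|\le L\sqrt\rho$, and

$$|g_1x_t+h_ts_t|\le L\qquad(1\le t\le n),\tag{7}$$

$$|g_jx_{j-1}+\gamma_js_{j-1}-q_j|\le L\qquad(2\le j\le n).\tag{8}$$

Since $|g_j|\le L$, condition (8) also forces

$$|q_j-\gamma_js_{j-1}|\le A_j:=L(1+|x_{j-1}|).\tag{9}$$

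Note that $A_j^2\lesssim\rho$ and $\psi(x_{j-1})A_j^2\le2L^2$. We apply the union bound to all integer vectors $z$ that obey (9) and the above conditions on $x$ and $s$. This set of vectors does not depend on the $g_j$ or $h_j$.

*2) Probability for a fixed vector:* If $\zeta\sim\mathbb{CN}(0,1)$ and $x,x'\in\mathbb C$, then

$$\Pr(|\zeta x+x'|\le L)\le\min(1,L^2/|x|^2)\le2L^2\psi(x).$$

Let $\tau\in\{1,\dots,n\}$ be the largest index such that $(s_j,q_j)=(0,0)$ for all $j\le\tau$. Condition (7) with $t=\tau$ reads $|g_1x_\tau|\le L$. Given $g_1$, the conditions (7) with $t\ge2$ and the conditions (8) involve distinct independent variables $h_t$ and $g_j$. Hence

$$\Pr\big((7)\text{ and }(8)\big)\lesssim\psi(x_\tau)\prod_{j=2}^n\psi(x_{j-1})\psi(s_j).\tag{10}$$

*3) Sum over the relay variables:* Fix $x$ and $\tau$. If $\tau=n$, there is a single term, and the right side of (10) equals $\prod_{t=1}^n\psi(x_t)$.

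If $\tau<n$, sum over $(s_j,q_j)$ in the order $j=n,n-1,\dots,\tau+1$.

- For $j\ge\tau+2$, condition (9) and Lemma 4(b) bound the sum of $\psi(s_j)$ by $\lesssim1$, whatever the value of $s_{j-1}$.
- For $j=\tau+1$, we have $s_\tau=0$ and $(s_j,q_j)\ne0$. Lemma 4(c) bounds the sum by $\lesssim A_{\tau+1}^2/\rho\lesssim1/(\rho\,\psi(x_\tau))$.

The second bound cancels the leading factor $\psi(x_\tau)$ in (10). Since $|x_n|\le L\sqrt\rho$, the total is

$$\lesssim\frac1\rho\prod_{t=1}^{n-1}\psi(x_t)\lesssim\prod_{t=1}^n\psi(x_t).$$

*4) Sum over the source variables:* Summing over $\tau$ and then over $x\ne0$, Lemma 4(a) gives $P_e\lesssim\theta^{-2n}\lesssim(M^2/\rho)^n$. The code has $M^{2n}\doteq\rho^{nr}$ words, so $d(r)\ge n(1-r)$. Equality follows from (1). ■

*Remarks:*

1) The fold enters through Lemma 4(c). By (6), the first relay that can distinguish two codewords sends well separated symbols, even when its observations are close.

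2) Quantizing at the noise level comes from [6], and the order in which the relays speak is that of [8]. The map (5) is related to the permutation codes of [13] and to sawtooth relaying [14]. Regularized and reduction-aided lattice decoding of point-to-point channels is studied in [15], [16].

3) For $2\le m<n$, using only $m-1$ relays gives $m(1-r)$. This meets Theorem 2 as $r\to0$. We do not determine the optimal curve for these shorter delays.

## III. Amplify and Forward Protocols

### A. AF Channel Model and Optimal DMT

An AF protocol of delay $m$ partitions $\{1,\dots,m\}$, for each relay, into a listening set $\mathcal L_j$ and a transmitting set $\mathcal T_j$. The relay sends the vector $s_j=A_ju_j$, where the matrix $A_j$ is strictly lower triangular and supported on $\mathcal T_j\times\mathcal L_j$. This class contains the OAF and NAF protocols and the static slotted protocols of [8].

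We have $s_j=B_jx+(\text{relay noise terms})$, where the matrices

$$B_j=A_j\Big(g_jI+\sum_{i\ne j}\gamma_{ij}B_i\Big)\tag{11}$$

are strictly lower triangular. The destination receives $Hx$ plus noise, with $H=g_1I+\sum_jh_jB_j$.

*Theorem 5:* Let $m\ge n+1$. The optimal DMT over all static AF protocols and all codes of delay $m$ is as follows.

(i) If $n\ge4$, or if $n=3$ and $m$ is odd,

$$d(r)=(1-r)+(n-1)\Big(1-\frac{mr}{m-1}\Big)^+.$$

(ii) If $n=3$ and $m$ is even,

$$d(r)=\max\Big\{3-3r-\frac{2r}{m-2},\ \ 3-\frac2m-3r,\ \ 1-r\Big\}.$$

(iii) If $n=2$,

$$d(r)=\max\{2-3r,\ 1-r\}.$$

The upper bounds hold even if the $A_j$ depend on all fading coefficients. The optimum is attained by relays that multiply the previous received symbol by a fixed gain.

The upper bound in (i) is due to [8], and the curve in (iii) is the NAF tradeoff of [4]. We prove all three upper bounds together.

### B. Upper Bound on the DMT

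Fix a fading realization in $\mathcal G$. Write $\mathbb E[xx^\dagger]=\rho\,\Phi\Phi^\dagger$ with $\Phi$ lower triangular. By the energy constraints, $\Phi$ and all $B_j\Phi$ have squared Frobenius norm at most $m$. Revealing the relay noise to the destination and applying the Cauchy–Binet formula gives

$$I(x;y)\le\log\det\big(I+\rho H\Phi\Phi^\dagger H^\dagger\big)=\log\sum_\Delta\rho^{\mu(\Delta)}|\Delta|^2.\tag{12}$$

Here $\Delta$ runs over the square minors of $H\Phi$, including the empty one, and $\mu(\Delta)$ is the size of $\Delta$.

Row $t$ of $H\Phi$ is $g_1\Phi_t+\sum_jh_j(B_j\Phi)_t$. Say that $\Phi_t$ has type $1$ and $(B_j\Phi)_t$ has type $j$. Expand each minor by multilinearity. A term can be nonzero only if it comes from a *selection*, by which we mean a linearly independent family of such rows with distinct indices $t$.

Let a selection have $e_j$ rows of type $j$, and size $\mu=\sum e_j$. If $\mu=m$, all rows have type $1$. Otherwise they would form a triangular matrix with a zero on its diagonal.

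Suppose that $\nu_1,\dots,\nu_n\in[0,1]$ satisfy

$$\sum_je_j\nu_j\le mr\quad\text{for every selection}.\tag{13}$$

Consider the part of $\mathcal G$ on which $|g_1|^2\le\rho^{\nu_1-1}$ and $|h_j|^2\le\rho^{\nu_j-1}$ for all $j\ge2$. It has probability $\doteq\rho^{-\sum(1-\nu_j)}$. On it, (12) is at most $mr\log\rho+C$. By Fano's inequality, the diversity gain at any multiplexing gain larger than $r$ is at most $\sum_j(1-\nu_j)$.

The bounds obtained below are continuous in $r$, so they also hold at $r$ itself. We always take $\nu_1=r$, which gives (13) when $\mu=m$.

*Case (i):* Take $\nu_j=\min\{1,mr/(m-1)\}\ge r$ for $j\ge2$. Then (13) holds for $\mu\le m-1$, and we obtain (2).

*Case (iii):* The rows of type $2$ have indices in $\mathcal T_2$ and lie in the span of $\{\Phi_t:t\in\mathcal L_2\}$. So a selection has at most $|\mathcal L_2|-e_2$ rows of type $1$ indexed by $\mathcal L_2$, and at most $|\mathcal T_2|-e_2$ indexed by $\mathcal T_2$. Hence $e_1+2e_2\le m$, and $\nu_2=\min\{1,2r\}$ satisfies (13).

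*Case (ii):* Write $m=2k+2$. The next lemma is proved in Appendix II.

*Lemma 6:* The two relays can be labelled, using only the schedule, so that every selection has either $e_3\le k$, or $e_3=k+1$ and $\mu\le2k$.

If $r\le k/(k+1)$, take $\nu_2=r$ and $\nu_3=(k+1)r/k$. For $\mu\le2k+1$, the two alternatives of the lemma bound the left side of (13) by

$$k\nu_3+(k+1)r=mr\qquad\text{and}\qquad(k+1)\nu_3+(k-1)r=\Big(2k+1+\frac1k\Big)r\le mr.$$

This gives $d(r)\le3-3r-r/k$.

If $r\ge k/(k+1)$, take $\nu_3=1$ and $\nu_2=\min\{1,\,2r-k/(k+1)\}\ge r$. The two bounds are now $k+(k+1)\nu_2\le mr$ and $2k\le mr$. This gives $d(r)\le(1-r)+(2-2/m-2r)^+$.

The upper bounds of Theorem 5 follow.

### C. Protocols Achieving the Upper Bound

Put $N=n-1$. Choose sets $S_1,\dots,S_{m-1}$ of at most two relays each, with $S_t\cap S_{t+1}=\emptyset$. Each relay in $S_t$ listens in channel use $t$. In channel use $t+1$ it sends what it received, multiplied by $b=1/(4\log\rho)$.

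The disjointness makes this a half-duplex protocol. The energy constraint holds on $\mathcal G$ by induction on $t$, since $b(3\sqrt\rho\log\rho+1)\le\sqrt\rho$.

Let $g=(g_2,\dots,g_n)^T$ and $h=(h_2,\dots,h_n)^T$. Let $\Gamma$ have $(j,i)$ entry $\gamma_{ij}$ and zero diagonal, and let $E_t$ be the diagonal indicator matrix of $S_t$. Then $H_{tt}=g_1$ and

$$H_{t't}=b^{\,t'-t}\,h^TE_{t'-1}\Gamma E_{t'-2}\cdots\Gamma E_t\,g\qquad(t'>t).\tag{14}$$

In particular $H_{t+1,t}=b\,\ell_t(z)$, where

$$z_j=g_jh_j,\qquad\ell_t(z)=\sum_{j\in S_t}z_j.$$

For $K\le m-1$, let $\Delta_K$ be the minor of $H$ with rows $2,\dots,K+1$ and columns $1,\dots,K$. For isolated relays it equals $b^K\prod_{t\le K}\ell_t(z)$. We show that interference cannot make it much more likely to be small. The tool is the following semicontinuity theorem.

*Demailly–Kollár* [17, Theorem 0.2(3)]: Let $p$ be holomorphic on $\mathbb C^d$ and let $\Omega$ be compact. Suppose that $|p|^{-2\beta'}$ is integrable near $\Omega$, and let $0<\beta<\beta'$. If holomorphic functions $\tilde p$ converge locally uniformly to $p$, then $|\tilde p|^{-2\beta}\to|p|^{-2\beta}$ in $L^1$ on a neighborhood of $\Omega$.

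*Lemma 7:* Suppose that $\prod_{t\le K}|\ell_t(z)|^{-2\beta}$ is locally integrable on $\mathbb C^N$ for all $0<\beta<\beta_0$. Then for each such $\beta$, uniformly in $g_1$ and $\Gamma$,

$$\mathbb E\big[\mathbf 1_{\mathcal G}\,|\Delta_K|^{-2\beta}\ \big|\ g_1,\Gamma\big]\lesssim1.$$

*Proof:* In each term of the Leibniz expansion of $\Delta_K$, the differences $t'-t$ between row and column indices sum to $K$. By (14), a term with $e$ factors $g_1$ therefore has degree $K$ in $b$, degree $e$ in $\Gamma$, and degree $2(K-e)$ in $(g,h)$. Thus $\Delta_K=b^KP(g,h,g_1\Gamma)$ for a fixed polynomial $P$ with

$$P(\lambda g,\lambda h,\lambda^2\Theta)=\lambda^{2K}P(g,h,\Theta),\qquad P(g,h,0)=\prod_{t\le K}\ell_t(z).$$

The map $(g_j,h_j)\mapsto g_jh_j$ sends Lebesgue measure on a bidisc of radius $R$ to the density $2\pi\log(R^2/|z_j|)$ on $|z_j|\le R^2$. This density lies in $L^p$ for every finite $p$. By Hölder's inequality, $|P(g,h,0)|^{-2\beta}$ is locally integrable in $(g,h)$ for all $\beta<\beta_0$.

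Fix $\beta<\beta_0$ and let $\Omega$ be the closed unit polydisc in $\mathbb C^{2N}$. The Demailly–Kollár theorem provides $0<\varepsilon\le1$ such that

$$\int_\Omega|P(g,h,\Theta)|^{-2\beta}\,dg\,dh\le C$$

whenever all entries of $\Theta$ have modulus at most $\varepsilon$.

Take $\lambda=\varepsilon^{-1/2}\log\rho$. On $\mathcal G$ we have $(g,h)/\lambda\in\Omega$, and the entries of $g_1\Gamma/\lambda^2$ have modulus at most $\varepsilon$. The Gaussian density is at most $1$. Rescaling by $\lambda$ therefore bounds the expectation by $Cb^{-2K\beta}\lambda^{4N-4K\beta}\lesssim1$. ■

The schedule for case (i) comes from the next lemma, proved in Appendix III.

*Lemma 8:* Let $K\ge N+1$, with either $N\ge3$, or $N=2$ and $K$ even. There are sets $S_1,\dots,S_K$ as above for which $\prod_{t\le K}|\ell_t(z)|^{-2\beta}$ is locally integrable for all $0<\beta<N/K$.

### D. DMT Optimal Codes of Delay $m$

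Draw $\lceil\rho^{mr}\rceil$ codewords independently and uniformly from the polydisc $|x_t|\le\sqrt\rho$. Decode by minimizing $\|y-Hx\|$.

Outside a negligible event, $\mathcal G$ holds and the total noise at the destination has norm at most some $L\lesssim1$. An error then requires another codeword $x'$ with $\|H(x'-x)\|\le2L$.

Let $\Delta$ be a minor of $H$ of size $\mu$. Condition on $x$ and on the coordinates of $x'$ outside the columns of $\Delta$. A volume comparison bounds the probability of this inequality by $(2L)^{2\mu}\rho^{-\mu}|\Delta|^{-2}$. Apply this both to $\det H=g_1^m$ and to $\Delta$. Up to a negligible term, the average error probability is

$$\lesssim\mathbb E\Big[\mathbf 1_{\mathcal G}\min\big\{1,\ \rho^{mr-m}|g_1|^{-2m},\ \rho^{mr-\mu}|\Delta|^{-2}\big\}\Big].\tag{15}$$

For each $\rho$, fix a codebook that does at least as well as the average.

Suppose that $\Delta=g_1^e\Delta'$, where $\Delta'$ obeys the moment bound of Lemma 7 for all $\beta<\beta_0$. We use

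$$\min\{1,A,B\}\le A^\alpha B^\beta\qquad(\alpha,\beta\ge0,\ \alpha+\beta\le1).$$

Since $\mathbb E|g_1|^{-2(m\alpha+e\beta)}$ is finite when $m\alpha+e\beta<1$, the bound (15) then gives

$$d(r)\ge\alpha m(1-r)+\beta(\mu-mr).$$

Taking $\beta=0$ and $\alpha\uparrow1/m$ shows that $d(r)\ge1-r$.

Next put $\alpha_0=(1-e\beta_0)/m$. If $\alpha_0\ge0$ and $\alpha_0+\beta_0\le1$, take $(\alpha,\beta)=(1-\delta)(\alpha_0,\beta_0)$ and let $\delta\downarrow0$. This gives

$$d(r)\ge(1-e\beta_0)(1-r)+\beta_0(\mu-mr).\tag{16}$$

*Case (i):* Use Lemma 8 with $K=m-1$, and take $\Delta=\Delta_{m-1}$. Then $\mu=m-1$, $e=0$ and $\beta_0=N/(m-1)$. Since $m\ge N+2$,

$$\alpha_0+\beta_0\le\frac1m+\frac{m-2}{m-1}<1.$$

So (16) gives $d(r)\ge(1-r)+N\big(1-mr/(m-1)\big)$.

*Case (ii):* Write $m=2k+2$ and let $S_t$ alternate between $\{R_2\}$ and $\{R_3\}$. We use two minors, each of size $m-1$.

- For $\Delta_{m-1}$, we have $\prod\ell_t=z_2^{k+1}z_3^k$, so $e=0$ and $\beta_0=1/(k+1)$. Here $\alpha_0+\beta_0=3/m\le1$, and (16) gives $d(r)\ge3-2/m-3r$.
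- Deleting row $1$ and column $m-1$ gives the minor $g_1\Delta_{m-2}$. Now $\prod\ell_t=z_2^kz_3^k$, so $e=1$ and $\beta_0=1/k$. Here $\alpha_0+\beta_0=1/k+(1-1/k)/m\le1$, and (16) gives $d(r)\ge3-3r-r/k$.

*Case (iii):* Let $k=\lfloor m/2\rfloor$. Take $S_t=\{R_2\}$ for odd $t$ and $S_t=\emptyset$ for even $t$. The matrix $H$ is block diagonal and has the minor $g_1^{m-2k}(bg_2h_2)^k$, of size $m-k$. Thus $e=m-2k$ and $\beta_0=1/k$.

The sum $\alpha_0+\beta_0$ equals $1$ when $m=3$, and is at most $3/4$ when $m\ge4$. So (16) gives $d(r)\ge2-3r$.

Together with $d(r)\ge1-r$, these bounds complete the proof of Theorem 5. ■

### E. Shorter Delays

*Theorem 9:* An AF protocol of delay $m\ge2$ whose matrices $A_j$ do not depend on $f$ satisfies

$$d(r)\le\max\{m-1,\ m-2mr\}.$$

In particular, if $m\le n$, then $d(r)<d^{\rm YB}(r)$ for all sufficiently small $r$.

*Proof:* Let $\sigma^2=\mathbb E|x_1|^2\le\rho$. At least $8/9$ of the codewords have $|x_1|\le3\sigma$. Partition this disc into at most $|\mathcal C|/4$ cells of diameter at most $C\sigma|\mathcal C|^{-1/2}$, and pair the codewords within each cell. At least half of the messages are paired.

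Consider the matrix $Z$ of Lemma 1, on the event of probability at least $1/4$ described there. Its first column is $(\delta,0,\dots,0)^T$, with $|\delta|^2\le C\sigma^2/|\mathcal C|$. The relay entries of its second column are $(B_j)_{21}\delta$, and the energy constraint gives $|(B_j)_{21}|^2\sigma^2\le\rho$.

The Gram determinant of the first two columns is therefore at most $C\rho^2/|\mathcal C|^2$. By the Hadamard–Fischer inequality,

$$\det(I+Z^\dagger Z)\le C\rho^{m-2}\big(\rho+\rho^2/|\mathcal C|^2\big).$$

Lemma 1 now gives the stated bound.

If $m<n$, this bound is less than $n=d^{\rm YB}(0)$. If $m=n$, then for small $r$ it equals $n-2nr$, whereas $d^{\rm YB}(r)=n-(n+1)r$. ■

*Remarks:*

1) Consider AF protocols that do not use $f$. By Theorems 5 and 9, the bound (2) is attained for all $r$ with delay $m$ if and only if $m\ge n+1$ and either $n\ge4$, or $n=3$ and $m$ is odd. We do not determine the optimal AF curve for $m\le n$.

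2) For $n\ge3$, the curves of Theorem 5 tend to $n(1-r)$ as $m\to\infty$. At each fixed $r$, a fixed-gain AF protocol with large enough delay therefore beats the variable-NSDF protocol of [1]. For $n=2$, no AF protocol of any delay $m\geq 3$ improves on the NAF tradeoff.

3) The codes of Section III-D are obtained by averaging. As in [1] and [8], the approximately universal $m\times m$ codes of [18] give explicit codes for the same protocols, at the price of delay $m^2$.

## Appendix I: Proof of Lemma 4

We begin with a counting bound. Let $\Lambda\subset\mathbb C^d$ be an additive group, and let $\varepsilon,B_1,\dots,B_d>0$. Suppose that the origin is its only point with $|z_1|<\varepsilon$ and $|z_t|\le2B_t$ for all $t\ge2$. Then:

- every translate of the polydisc $\{|z_t|\le B_t\}$ contains at most $C(1+B_1^2/\varepsilon^2)$ points of $\Lambda$;
- the polydisc itself contains at most $CB_1^2/\varepsilon^2$ nonzero points of $\Lambda$.

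For the first claim, cover the disc in the first coordinate by $C(1+B_1^2/\varepsilon^2)$ squares of diameter less than $\varepsilon$. Each square accounts for at most one point. The second claim follows from the first if $B_1\ge\varepsilon$. If $B_1<\varepsilon$, there are no nonzero points.

For $|z|\le L\sqrt\rho$, let $B(z)$ be the least of $1,2,4,\dots$ that is at least $|z|$. It takes $O(\log\rho)$ values, and $\psi(z)\le4/B(z)^2$.

(a) By (4), the counting bound applies to $\Lambda_S$ with $\varepsilon=\theta^n/\prod_{t\ge2}(2B_t)$. So at most $C\theta^{-2n}\prod B_t^2$ nonzero points have $B(x_t)=B_t$ for all $t$. They contribute at most $C\theta^{-2n}$ to the sum. There are $O((\log\rho)^n)$ choices of $(B_t)$.

(b), (c) By (6), the counting bound applies to $\Lambda_R$ with $B_1=B$, $B_2=A$ and $\varepsilon=\sqrt\rho/(8A)$. The points with $B(s)=B$ contribute at most $C(B^{-2}+A^2/\rho)$ in (b), and at most $CA^2/\rho$ in (c). Sum over $B$. ■

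## Appendix II: Proof of Lemma 6

A relay can send nothing in channel use $1$, and cannot use what it hears in channel use $m$. We may therefore assume that $1\in\mathcal L_j$ and $m\in\mathcal T_j$ for both relays.

The sets $\mathcal L_3\cap\mathcal T_2$ and $\mathcal L_2\cap\mathcal T_3$ are disjoint, and $\{3,\dots,m-1\}$ has $2k-1$ elements. Label the relays so that

$$|\mathcal L_3\cap\mathcal T_2\cap\{3,\dots,m-1\}|\le k-1.$$

Every selection has $e_3\le\operatorname{rank}A_3\le\min(|\mathcal L_3|,|\mathcal T_3|)\le k+1$.

Suppose that $e_3=k+1$. Then $|\mathcal L_3|=|\mathcal T_3|=k+1$, and the rows of type $3$ use every index in $\mathcal T_3$. All the other selected rows have indices in $\mathcal L_3$. By (11), the rows of type $3$ are combinations of the vectors $g_3\Phi_t+\gamma_{23}(B_2\Phi)_t$ with $t\in\mathcal L_3$. So the whole selection lies in the span of

$$\{\Phi_t:t\in\mathcal L_3\}\ \cup\ \{(B_2\Phi)_t:t\in\mathcal L_3\cap\mathcal T_2\}.$$

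The row $(B_2\Phi)_2$ is a multiple of $\Phi_1$, and $1\in\mathcal L_3$. The span therefore has dimension at most $(k+1)+(k-1)=2k$. Hence $\mu\le2k$. ■

## Appendix III: Proof of Lemma 8

Number the relays $1,\dots,N$. For $1\le i\le K$ and $1\le j\le N$, put

$$I_i=\Big[\frac{i-1}K,\frac iK\Big),\qquad J_j=\Big[\frac{j-1}N,\frac jN\Big),\qquad V_i=\{j:I_i\cap J_j\ne\emptyset\}.$$

Since $K>N$, each $V_i$ has one or two elements. The sets $S_t$ will be the $V_i$ in a suitable order.

*Integrability.* Write $\ell_i=\sum_{j\in V_i}z_j$. Choose $\eta$ uniformly in $[0,1/N)$. The $N$ points $\eta+(j-1)/N$ lie in distinct intervals $I_i$. Let $\mathcal B$ be the set of their indices $i$. Each $i$ belongs to $\mathcal B$ with probability $N/K$.

These points give a bijection $i\mapsto j\in V_i$ from $\mathcal B$ onto $\{1,\dots,N\}$. Every such bijection is increasing, so it is unique. The coefficient matrix of $(\ell_i)_{i\in\mathcal B}$ therefore has determinant $\pm1$.

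By Jensen's inequality,

$$\prod_{i=1}^K|\ell_i|^{-2\beta}=\exp\Big(\mathbb E\log\prod_{i\in\mathcal B}|\ell_i|^{-2\beta K/N}\Big)\le\mathbb E\prod_{i\in\mathcal B}|\ell_i|^{-2\beta K/N}.$$

The right side is an average of finitely many functions. After a linear change of variables, each is seen to be locally integrable when $\beta K/N<1$.

*Ordering.* Let $s=\lfloor K/2\rfloor$, and list the indices as $s+1,\,1,\,s+2,\,2,\dots$. Consecutive indices in this list differ by at least $s$.

Suppose that $i<i'$ and $j\in V_i\cap V_{i'}$. Then $iN\ge(j-1)K+1$ and $(i'-1)N\le jK-1$, so $(i'-i-1)N\le K-2$. Consecutive sets in the list are therefore disjoint whenever $(s-1)N\ge K-1$.

For $N\ge3$ and $K\ge N+1$, this inequality holds in each of the following cases:

- $K$ is even;
- $K$ is odd and $N\ge4$;
- $K$ is odd, $N=3$ and $K\ge7$.

Only $(N,K)=(3,5)$ remains, and there we use the order

$$\{2,3\},\ \{1\},\ \{2\},\ \{3\},\ \{1,2\}.$$

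For $N=2$ and $K$ even, the list alternates between $\{2\}$ and $\{1\}$. ■
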